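\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\udx}{\underline{x}}
\newcommand{\udy}{\underline{y}}
\newcommand{\tphi}{\widetilde{\phi}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\mesh}{\operatorname{mesh}}

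\begin{document}

\title[The Variational Principle for forward expansive correspondences]
{A short proof of the Variational Principle for forward expansive correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we give a short proof of a theorem of X.~Li, Z.~Li, and Y.~Zhang: a forward expansive correspondence with a continuous potential satisfies the Variational Principle and has an equilibrium state. The proof consists of two estimates, each obtained from the chain rule for conditional entropy. It does not use the classical Variational Principle, the upper semi-continuity of entropy, the Kolmogorov--Sinai theorem, or the Shannon--McMillan--Breiman theorem.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sct_Introduction}

Let $(X,d)$ be a non-empty compact metric space. A \emph{correspondence} $T$ on $X$ attaches to each point $x$ a non-empty set $T(x)\subseteq X$ of admissible successors, in such a way that the graph $\cO_2(T)\coloneqq\{(x,y):y\in T(x)\}$ is closed in $X^2$. Invariant measures for such systems were studied by Miller and Akin \cite{MA99}, and topological entropy by Kelly and Tennant \cite{KT17}. X.~Li, Z.~Li, and Y.~Zhang \cite{LLZ23} introduced the topological pressure of a correspondence and the measure-theoretic entropy of a transition probability kernel, and they linked the two by a Variational Principle under the hypothesis of forward expansiveness. For subsequent developments, see the works of Wang \cite{Wan25}, Zhang and Zhu \cite{ZZ25}, and Tang, Yang, and Z.~M.~Li \cite{TYL26}.

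\subsection*{Statement of the main result}

We call $T$ \emph{forward expansive}, with \emph{expansive constant} $\epsilon>0$, if any two different infinite orbits $(x_i)_{i\geq0}$ and $(y_i)_{i\geq0}$ of $T$ satisfy $d(x_i,y_i)>\epsilon$ for some $i$. The remaining notions below are those of \cite{LLZ23} and are recalled in Section~\ref{sct_Notation}. The following is \cite[Theorem~A]{LLZ23}.

\begin{thmx}\label{t_main}
Suppose that $T$ is a forward expansive correspondence on a compact metric space $X$ and that $\phi\colon\cO_2(T)\to\R$ is continuous. Then the following hold:
\begin{enumerate}
\item[(i)] The topological pressure $P(T,\phi)$ is finite, and
\[
P(T,\phi)=\sup_{\cQ\in\fK(X;T),\ \mu\in\cM(X,\cQ)}
\biggl\{h_\mu(\cQ)+\int_X\int_{T(x)}\phi(x,y)\diff\cQ_x(y)\diff\mu(x)\biggr\}.
\]
\item[(ii)] The supremum is attained, i.e., $T$ has an equilibrium state $(\mu,\cQ)$ for $\phi$.
\end{enumerate}
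\end{thmx}

\subsection*{Earlier proofs}

The original proof transfers the problem to the shift map on the orbit space. The pressure of $T$ and the entropy of a kernel are first identified with their counterparts for the shift \cite[Subsections~4.3 and~5.4]{LLZ23}. The classical theory of expansive maps then supplies an equilibrium state for the shift, and this is replaced by the Markov measure with the same two-coordinate marginal. That the replacement loses no entropy is deduced from two Rokhlin formulas, which rest on the Shannon--McMillan--Breiman theorem \cite[Section~6]{LLZ23}.

Tang, Yang, and Li \cite{TYL26} proved a nonlinear extension of Theorem~\ref{t_main}. In their treatment of the Markov replacement \cite[Section~3]{TYL26}, the Shannon--McMillan--Breiman theorem gives way to the entropy formula for a one-sided generator. Their route still goes through the two identifications, the upper semi-continuity of entropy, and a comparison of backward conditional kernels.

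\subsection*{Strategy of this article}

We compare kernels with separated sets directly. Write $P_\mu(\cQ,\phi)$ for the expression in braces in Theorem~\ref{t_main}. Write $s(\delta)$ for the pressure at scale $\delta$, which increases to $P(T,\phi)$ as $\delta$ decreases to $0$. We prove two estimates.
\begin{enumerate}
\item[(a)] Every pair $(\mu,\cQ)$ satisfies $P_\mu(\cQ,\phi)\leq s(\epsilon)$. The reason is that the orbit segments with a given endpoint already form an $\epsilon$-separated set.
\item[(b)] For each $\delta\in(0,\epsilon]$, some pair $(\mu,\cQ)$ satisfies $s(\delta)\leq P_\mu(\cQ,\phi)$. The reason is that forgetting all of the future except its first step can only increase conditional entropy.
\end{enumerate}
Since $s(\epsilon)\leq s(\delta)$, these inequalities close up into a loop, and both parts of the theorem follow at once. Beyond general measure theory, we need only the elementary properties of conditional entropy listed in Section~\ref{sct_Notation}.

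The individual devices have precedents. The Markov measure with a prescribed two-coordinate marginal is taken from \cite{LLZ23}; its extremal property on a finite state space is classical \cite{Pa64,Sp72}. Conditioning a small partition on the whole future, as in Lemma~\ref{l_entropy}, is standard for forward expansive maps, and was done for correspondences in \cite[Section~3]{TYL26}. The averaged measures in (b) are those of Misiurewicz \cite{Mi76}. Conditioning on the endpoint in (a) comes from the theory of preimage entropy \cite{WZ21,WY26}. Our contribution is to combine these devices so that the thermodynamic formalism of the shift is not needed.

\subsection*{Structure}

Section~\ref{sct_Notation} contains the definitions and the standard facts that we use. In Section~\ref{sct_Entropy}, we express the entropy of a kernel as a one-step conditional entropy. In Section~\ref{sct_VP}, we prove (a) and (b) and deduce Theorem~\ref{t_main}.

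\section{Notation}\label{sct_Notation}

Throughout, $T$ and $\phi$ are as in Theorem~\ref{t_main}, and $\epsilon$ is a fixed expansive constant. Partitions are finite and Borel, and $\mesh\cA$ is the largest diameter of an element of $\cA$.

\subsection{Orbits and topological pressure}

Let $\cO_{n+1}(T)$ be the set of \emph{orbits} $(x_0,\dots,x_n)$, meaning that $x_{i+1}\in T(x_i)$ for $0\leq i<n$. Let $\Omega\subseteq X^{\{0,1,\dots\}}$ be the compact space of infinite orbits, with coordinate maps $\pi_i\colon\Omega\to X$, $i\geq 0$, and shift map $\sigma$. Every finite orbit extends to an infinite one. Put
\[
\tphi(\udx)\coloneqq\phi(x_0,x_1),\qquad S_n\phi(\udx)\coloneqq\sum_{i=0}^{n-1}\phi(x_i,x_{i+1}).
\]
A set $E\subseteq\cO_{n+1}(T)$ is \emph{$\delta$-separated} if $\max_{i}d(x_i,y_i)\geq\delta$ for all distinct $\udx,\udy\in E$. With $E$ ranging over such sets, define
\[
s_n(\delta)\coloneqq\sup_E\sum_{\udx\in E}e^{S_n\phi(\udx)},\qquad
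s(\delta)\coloneqq\limsup_{n\to\infty}\frac1n\log s_n(\delta),\qquad
P(T,\phi)\coloneqq\lim_{\delta\to0^+}s(\delta).
\]
The function $s$ is non-increasing. It is real-valued, because for a partition $\cA$ of $X$ with $\mesh\cA<\delta$ we have $e^{-n\|\phi\|_\infty}\leq s_n(\delta)\leq(\#\cA)^{n+1}e^{n\|\phi\|_\infty}$.

For a partition $\cA$ of $X$, consider the partitions $\cA_i\coloneqq\pi_i^{-1}\cA$ and $\cA_i^j\coloneqq\cA_i\vee\dots\vee\cA_j$ of $\Omega$; the latter is trivial if $j<i$. Let $\sF_k$ be the $\sigma$-algebra generated by $\pi_k,\pi_{k+1},\dots$. Conditioning on a map or a partition means conditioning on the $\sigma$-algebra that it generates.

\subsection{Transition probability kernels}

Let $\fK(X;T)$ be the set of Borel transition probability kernels $\cQ$ on $X$ with $\cQ_x(T(x))=1$ for every $x\in X$. Let $\cM(X,\cQ)$ be the set of Borel probability measures $\mu$ on $X$ with $\int\cQ_x\diff\mu(x)=\mu$. For such $\cQ$ and $\mu$, we call $(\mu,\cQ)$ a \emph{stationary pair}. The law $\mu\cQ^\omega$ of the Markov chain with initial distribution $\mu$ and kernel $\cQ$ is then a $\sigma$-invariant probability measure on $\Omega$. Define
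\[
h_\mu(\cQ,\cA)\coloneqq\lim_{n\to\infty}\frac1nH_{\mu\cQ^\omega}\bigl(\cA_0^{n-1}\bigr),\qquad
h_\mu(\cQ)\coloneqq\sup_{\cA}h_\mu(\cQ,\cA),
\]
where $\cA$ ranges over the partitions of $X$. Refining $\cA$ does not decrease $h_\mu(\cQ,\cA)$, so the supremum may be restricted to $\mesh\cA<\epsilon$. The expression in braces in Theorem~\ref{t_main} equals
\[
P_\mu(\cQ,\phi)\coloneqq h_\mu(\cQ)+\int_\Omega\tphi\diff(\mu\cQ^\omega).
\]

\subsection{Standard facts}

Let $\rho$ be a Borel probability measure on $\Omega$, let $\alpha,\beta$ be partitions of $\Omega$, and let $\sG,\sG_m$ be $\sigma$-algebras of Borel sets. We use the following; see \cite[Chapter~4 and Lemma~9.9]{Wa82} for (H1), (H2), and (H4).
\begin{enumerate}
\item[(H1)] The chain rule holds: $H_\rho(\alpha\vee\beta\mid\sG)=H_\rho(\beta\mid\sG)+H_\rho(\alpha\mid\beta\vee\sG)$. Moreover, $H_\rho(\alpha\mid\sG)$ lies in $[0,\log\#\alpha]$ and does not increase when $\sG$ is enlarged.
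\item[(H2)] If $\sG_m$ increases to $\sG$, then $H_\rho(\alpha\mid\sG_m)\to H_\rho(\alpha\mid\sG)$.
\item[(H3)] The map $\rho\mapsto H_\rho(\alpha\mid\beta)$ is concave. (This is the monotonicity in (H1), applied to the extra conditioning on the index of a convex combination.)
\item[(H4)] For real numbers $a_1,\dots,a_k$ and a probability vector $(p_1,\dots,p_k)$, we have $\sum_jp_j(a_j-\log p_j)\leq\log\sum_je^{a_j}$, with equality when $p_j$ is proportional to $e^{a_j}$.
\end{enumerate}
We also use regular conditional distributions on compact metric spaces \cite{Ka21} and the next two facts.
\begin{enumerate}
\item[(M1)] For each Borel probability measure $\mu$ on $X$, there are partitions of $X$ with arbitrarily small mesh whose elements have $\mu$-null boundaries \cite[Lemma~8.5]{Wa82}.
\item[(M2)] There is a Borel map $f\colon X\to X$ with $f(x)\in T(x)$ for all $x$. This is the Kuratowski--Ryll-Nardzewski theorem \cite[Theorem~12.13]{Ke95}. It applies because $T$ has non-empty closed values and $\{x:T(x)\cap U\neq\emptyset\}$ is $\sigma$-compact, hence Borel, for each open set $U$.
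\end{enumerate}

\section{Measure-theoretic entropy of transition probability kernels}\label{sct_Entropy}

In this section, we prove the one lemma on which both estimates rely.

\begin{lemma}\label{l_entropy}
Let $\cA$ be a partition of $X$ with $\mesh\cA<\epsilon$, and let $\nu$ be a $\sigma$-invariant Borel probability measure on $\Omega$. Then the following hold:
\begin{enumerate}
\item[(i)] $\lim\limits_{m\to\infty}H_\nu(\cA_0\mid\cA_1^m)=H_\nu(\cA_0\mid\sF_1)\leq H_\nu(\cA_0\mid\pi_1)$.
\item[(ii)] If $\nu=\mu\cQ^\omega$ for a stationary pair $(\mu,\cQ)$, then $h_\mu(\cQ,\cA)=H_\nu(\cA_0\mid\sF_1)=H_\nu(\cA_0\mid\pi_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By forward expansiveness, the compact sets
\[
K_m\coloneqq\bigl\{(\udx,\udy)\in\Omega^2:d(x_i,y_i)\leq\epsilon\text{ for }0\leq i\leq m\bigr\}
\]
decrease to the diagonal, so $\max_{K_m}d(x_0,y_0)\to0$. Two orbits in the same element of $\cA_0^m$ form a pair in $K_m$. Hence $\pi_0$ is a uniform limit of maps that are constant on the elements of $\cA_0^m$, and so it is measurable with respect to $\bigvee_{i\geq0}\cA_i$. Composing with $\sigma^k$ for $k\geq1$, we see that the partitions $\cA_1^m$, $m\in\N$, generate $\sF_1$. Now apply (H2) and (H1).

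(ii) The chain rule and invariance give $H_\nu\bigl(\cA_0^{n-1}\bigr)=\sum_{m=0}^{n-1}H_\nu(\cA_0\mid\cA_1^m)$, so the first equality follows from (i). The second is the Markov property read backward. Indeed, for $A\in\cA_0$ and $C\in\sF_1$, put $p\coloneqq\nu(A\mid\pi_1)$ and $q\coloneqq\nu(C\mid\pi_1)$. The Markov property says that $q=\nu(C\mid\pi_0,\pi_1)$, whence
\[
\nu(A\cap C)=\int_Aq\diff\nu=\int pq\diff\nu=\int_Cp\diff\nu .
\]
Therefore $\nu(A\mid\sF_1)=\nu(A\mid\pi_1)$ for every $A\in\cA_0$.
\end{proof}

\section{Variational Principle for forward expansive correspondences}\label{sct_VP}

We prove estimate (a) in Subsection~\ref{subsct_upper} and estimate (b) in Subsection~\ref{subsct_lower}, and combine them in Subsection~\ref{subsct_proof}.

\subsection{From kernels to separated sets}\label{subsct_upper}

\begin{prop}\label{p_upper}
Every stationary pair $(\mu,\cQ)$ satisfies $P_\mu(\cQ,\phi)\leq s(\epsilon)$.
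\end{prop}

\begin{proof}
Write $\nu\coloneqq\mu\cQ^\omega$. Fix $n\in\N$ and a partition $\cA$ of $X$ with $\mesh\cA<\epsilon$. By (H1), invariance, and Lemma~\ref{l_entropy}~(ii),
\begin{equation}\label{e_endpoint}
H_\nu\bigl(\cA_0^{n-1}\bigm|\pi_n\bigr)
=\sum_{i=0}^{n-1}H_\nu\bigl(\cA_i\bigm|\cA_{i+1}^{n-1}\vee\pi_n\bigr)
\geq\sum_{i=0}^{n-1}H_\nu(\cA_i\mid\sF_{i+1})
=n\,h_\mu(\cQ,\cA).
\end{equation}

For $y\in X$, the set $\cO_{-n}(y)\coloneqq\{\udx\in\cO_{n+1}(T):x_n=y\}$ is $\epsilon$-separated, and in particular finite. To see this, continue two distinct elements by the same infinite orbit of $y$ and apply forward expansiveness.

Let $\nu_y$ be the conditional distribution of $\nu$ given $\pi_n=y$. For $\mu$-almost every $y$, the law of $(\pi_0,\dots,\pi_n)$ under $\nu_y$ is a probability vector on $\cO_{-n}(y)$, and its entropy is at least $H_{\nu_y}\bigl(\cA_0^{n-1}\bigr)$. By (H4),
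\[
H_{\nu_y}\bigl(\cA_0^{n-1}\bigr)+\int S_n\phi\diff\nu_y
\leq\log\sum_{\udx\in\cO_{-n}(y)}e^{S_n\phi(\udx)}\leq\log s_n(\epsilon).
\]
The integral of the left-hand side with respect to $\mu$ is $H_\nu\bigl(\cA_0^{n-1}\bigm|\pi_n\bigr)+n\int\tphi\diff\nu$. Thus \eqref{e_endpoint} gives
\[
h_\mu(\cQ,\cA)+\int\tphi\diff\nu\leq\frac1n\log s_n(\epsilon).
\]
Take the supremum over $\cA$ and let $n\to\infty$.
\end{proof}

\subsection{From separated sets to kernels}\label{subsct_lower}

\begin{prop}\label{p_lower}
For each $\delta\in(0,\epsilon]$, there is a stationary pair $(\mu,\cQ)$ with $s(\delta)\leq P_\mu(\cQ,\phi)$.
\end{prop}

\begin{proof}
\emph{Step 1. We construct the pair.} For each $n\in\N$, choose a $\delta$-separated set $E_n\subseteq\cO_{n+1}(T)$ with $Z_n\coloneqq\sum_{\udx\in E_n}e^{S_n\phi(\udx)}\geq s_n(\delta)/2$. Extend each of its elements to an infinite orbit, so that $E_n\subseteq\Omega$. Let $\rho_n$ be the probability measure giving mass $e^{S_n\phi(\udx)}/Z_n$ to each $\udx\in E_n$, and put
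\[
\nu_n\coloneqq\frac1n\sum_{i=0}^{n-1}\sigma^i_*\rho_n .
\]
Pass to a subsequence along which $\frac1n\log Z_n\to s(\delta)$ and $\nu_n$ converges in the weak* topology to a probability measure $\nu$. Since $\|\sigma_*\nu_n-\nu_n\|\leq2/n$, the measure $\nu$ is $\sigma$-invariant.

Let $\mu$ be the common law of the maps $\pi_i$ under $\nu$, and let $\cQ_x$ be the conditional distribution of $\pi_1$ given $\pi_0=x$. The Borel set $\{x:\cQ_x(T(x))<1\}$ is $\mu$-null; on it, we replace $\cQ_x$ by the Dirac measure at the point $f(x)$ from (M2). Then $(\mu,\cQ)$ is a stationary pair, and
\begin{equation}\label{e_same}
(\pi_0,\pi_1)\text{ has the same law under $\nu$ and under $\mu\cQ^\omega$.}
\end{equation}

\emph{Step 2. We estimate its pressure.} By (M1), choose a partition $\cA$ of $X$ with $\mesh\cA<\delta$ whose elements have $\mu$-null boundaries. Each element of $\cA_0^n$ contains at most one point of $E_n$. Hence, by the equality case of (H4),
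\begin{equation}\label{e_Gibbs}
\log Z_n=H_{\rho_n}(\cA_0^n)+\int S_n\phi\diff\rho_n=H_{\rho_n}(\cA_0^n)+n\int\tphi\diff\nu_n .
\end{equation}
Fix $m\in\N$. By (H1) and then (H3),
\begin{align*}
H_{\rho_n}(\cA_0^n)\leq H_{\rho_n}\bigl(\cA_0^{n+m-1}\bigr)
&=H_{\rho_n}\bigl(\cA_n^{n+m-1}\bigr)+\sum_{i=0}^{n-1}H_{\rho_n}\bigl(\cA_i\bigm|\cA_{i+1}^{n+m-1}\bigr)\\
&\leq m\log\#\cA+\sum_{i=0}^{n-1}H_{\sigma^i_*\rho_n}(\cA_0\mid\cA_1^m)\\
&\leq m\log\#\cA+n\,H_{\nu_n}(\cA_0\mid\cA_1^m).
\end{align*}
Insert this into \eqref{e_Gibbs}, divide by $n$, and let $n\to\infty$ along the subsequence. The elements of $\cA_0^m$ have $\nu$-null boundaries, so their $\nu_n$-measures converge to their $\nu$-measures. We obtain
\[
s(\delta)\leq H_\nu(\cA_0\mid\cA_1^m)+\int\tphi\diff\nu .
\]
Letting $m\to\infty$ and applying Lemma~\ref{l_entropy}~(i), we get
\[
s(\delta)\leq H_\nu(\cA_0\mid\pi_1)+\int\tphi\diff\nu .
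\]
The right-hand side depends only on the law of $(\pi_0,\pi_1)$, so by \eqref{e_same} we may replace $\nu$ by $\mu\cQ^\omega$ in it. By Lemma~\ref{l_entropy}~(ii), it therefore equals $h_\mu(\cQ,\cA)+\int\tphi\diff(\mu\cQ^\omega)$, which is at most $P_\mu(\cQ,\phi)$.
\end{proof}

\subsection{Proof of Theorem~\ref{t_main}}\label{subsct_proof}

\begin{proof}[Proof of Theorem~\ref{t_main}]
For $\delta\in(0,\epsilon]$, let $(\mu_\delta,\cQ_\delta)$ be the pair given by Proposition~\ref{p_lower}. By Proposition~\ref{p_upper} and the monotonicity of $s$,
\[
s(\delta)\leq P_{\mu_\delta}(\cQ_\delta,\phi)\leq\sup_{(\mu,\cQ)}P_\mu(\cQ,\phi)\leq s(\epsilon)\leq s(\delta),
\]
where the supremum runs over all stationary pairs. So equality holds throughout. In particular, $s$ is constant on $(0,\epsilon]$, and $P(T,\phi)=s(\epsilon)\in\R$. This number equals the supremum, which proves (i), and it is attained by $(\mu_\epsilon,\cQ_\epsilon)$, which proves (ii).
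\end{proof}

\begin{rem}
Applied to an equilibrium state, the proof of Proposition~\ref{p_upper} shows that
\[
P(T,\phi)\leq\frac1n\log\sup_{y\in X}\sum_{\udx\in\cO_{-n}(y)}e^{S_n\phi(\udx)}\leq\frac1n\log s_n(\epsilon)
\qquad\text{for all }n\in\N.
\]
Since $s(\epsilon)=P(T,\phi)$, both sequences converge to $P(T,\phi)$. Thus the pressure can be computed from backward orbits alone. For single-valued forward expansive maps and $\phi\equiv0$, this is due to Fiebig, Fiebig, and Nitecki \cite{FFN03}.
\end{rem}

\begin{thebibliography}{FFN03}

\bibitem[FFN03]{FFN03}
\textsc{Fiebig,~D.}, \textsc{Fiebig,~U.-R.}, and \textsc{Nitecki,~Z.},
Entropy and preimage sets.
\textit{Ergodic Theory Dynam.\ Systems} 23 (2003), 1785--1806.

\bibitem[Ka21]{Ka21}
\textsc{Kallenberg,~O.},
\textit{Foundations of modern probability}, 3rd ed.,
Springer, Cham, 2021.

\bibitem[Ke95]{Ke95}
\textsc{Kechris,~A.S.},
\textit{Classical descriptive set theory},
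Springer, New York, 1995.

\bibitem[KT17]{KT17}
\textsc{Kelly,~J.P.} and \textsc{Tennant,~T.},
Topological entropy of set-valued functions.
\textit{Houston J.\ Math.} 43 (2017), 263--282.

\bibitem[LLZ23]{LLZ23}
\textsc{Li,~Xiaoran}, \textsc{Li,~Zhiqiang}, and \textsc{Zhang,~Yiwei},
Thermodynamic formalism for correspondences.
Preprint, (arXiv:2311.09397), 2023.

\bibitem[MA99]{MA99}
\textsc{Miller,~W.} and \textsc{Akin,~E.},
Invariant measures for set-valued dynamical systems.
\textit{Trans.\ Amer.\ Math.\ Soc.} 351 (1999), 1203--1225.

\bibitem[Mi76]{Mi76}
\textsc{Misiurewicz,~M.},
A short proof of the variational principle for a $\mathbb{Z}_+^N$ action on a compact space.
\textit{Ast\'erisque} 40 (1976), 147--157.

\bibitem[Pa64]{Pa64}
\textsc{Parry,~W.},
Intrinsic Markov chains.
\textit{Trans.\ Amer.\ Math.\ Soc.} 112 (1964), 55--66.

\bibitem[Sp72]{Sp72}
\textsc{Spitzer,~F.},
A variational characterization of finite Markov chains.
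\textit{Ann.\ Math.\ Statist.} 43 (1972), 303--307.

\bibitem[TYL26]{TYL26}
\textsc{Tang,~Dingxuan}, \textsc{Yang,~Rui}, and \textsc{Li,~Zhiming},
Nonlinear thermodynamic formalism for correspondences.
Preprint, (arXiv:2609.25915), 2026.

\bibitem[Wa82]{Wa82}
\textsc{Walters,~P.},
\textit{An introduction to ergodic theory},
Springer, New York, 1982.

\bibitem[Wan25]{Wan25}
\textsc{Wang,~Tao},
Variational principles of topological pressure for correspondences.
Preprint, (arXiv:2507.03548), 2025.

\bibitem[WY26]{WY26}
\textsc{Wang,~Tao} and \textsc{Yang,~Yi},
Empirical variational principles for preimage entropies.
Preprint, (arXiv:2609.00655), 2026.

\bibitem[WZ21]{WZ21}
\textsc{Wu,~Weisheng} and \textsc{Zhu,~Yujun},
On preimage entropy, folding entropy and stable entropy.
\textit{Ergodic Theory Dynam.\ Systems} 41 (2021), 1217--1249.

\bibitem[ZZ25]{ZZ25}
\textsc{Zhang,~Yu} and \textsc{Zhu,~Yujun},
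Topological pressure and equilibrium state for certain correspondences.
Preprint, (arXiv:2512.15238), 2025.

\end{thebibliography}

\end{document}
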